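\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{teos}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exe}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\newcommand{\lrg}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\contr}{{\mspace{1mu}\lrcorner\mspace{1.5mu}}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\cone}{C^\cdot_{f_*}}

\begin{document}

\title[Semiregularity via Stokes' theorem]{The semiregularity theorem
for holomorphic maps via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iacono's theorem that the semiregularity map
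annihilates every obstruction to deforming a holomorphic map with
fixed K\"ahler codomain. The value of the semiregularity map on an
obstruction is the integral of a closed form along a differentiable
deformation of the map, and it vanishes by Stokes' theorem. The domain
need not be K\"ahler.
\end{abstract}

\maketitle

{\bf Keywords.} Deformations of Holomorphic Maps, Obstructions,
Semiregularity, Homotopy Invariance.

\section{Introduction}

The obstructions to a deformation problem usually fill only a part of
the cohomology group in which they are computed. A semiregularity map
provides linear equations for this part. If one only wants a
smoothness criterion, it is enough to check these equations on the
curvilinear obstructions, which come from the extensions
$\C[t]/(t^{k+1})\lrg\C[t]/(t^k)$. To bound the obstruction space one
has to treat all small extensions of Artin rings, since the
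curvilinear obstructions need not span it \cite{FaM}.

For a subvariety of a projective manifold, S.~Bloch \cite{Bl} defined
the semiregularity map and showed that it kills the curvilinear
obstructions. R.-O.~Buchweitz and H.~Flenner \cite{BF} extended his
construction to sheaves and to maps. Submanifolds of K\"ahler
manifolds were treated by H.~Clemens \cite{Cl}, using the Gauss--Manin
connection, and by M.~Manetti \cite{Ma}, who used differential graded
Lie algebras (DGLAs) to show that all obstructions are annihilated.

For a holomorphic map $f:X\lrg Y$ with $Y$ fixed, the obstructions
belong, by the work of E.~Horikawa \cite{Ho}, to the group
$H^2(\cone)$ attached to the cone of the differential of $f$. This
note gives a new proof of the following result of D.~Iacono \cite{Ia3}
(see Corollary~\ref{cor main}).

\begin{teos}
Let $X$ be a compact complex manifold, $Y$ a compact K\"ahler manifold
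and $f:X\lrg Y$ a holomorphic map. Put $p=\dim Y-\dim X$. Then the
semiregularity map
$$
\sigma:H^2(\cone)\lrg H^{p+1}(Y,\Omega_Y^{p-1})
$$
annihilates every obstruction to the infinitesimal deformations of $f$
with $Y$ fixed.
\end{teos}

In \cite{Ia3}, where $X$ is also assumed to be K\"ahler, the
deformations of the graph of $f$ are described by a pair of morphisms
of DGLAs. This pair is mapped to a second one, which is shown to be
unobstructed by the $\de\debar$-lemma. Later semiregularity theorems,
several of which cover singular subvarieties or sheaves, also rest on
a morphism to an unobstructed deformation problem. It is built with
Cartan homotopies and $L_\infty$-algebras in \cite{IM,FiM}, with cyclic
homology by J.~P.~Pridham \cite{Pr}, and with Chern--Simons classes in
\cite{BLM}.

Our proof needs no such morphism. Across a small extension, a
deformation of $f$ always lifts to a \emph{differentiable} deformation
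$\phi$. The part of the obstruction seen by $\sigma$ is the error
$\nu$ in the Cauchy--Riemann equation for $\phi$. If $n=\dim X$ and
$\omega$ is a closed $(n+1,n-1)$-form on $Y$, then
$$
\int_X\nu\contr\omega=\int_X\phi^*\omega=\int_Xf^*\omega=0.
$$
The first term is the value of $\sigma$. The first equality holds
already for the integrands, because a product of $n+1$ one-forms in
the span of $n$ one-forms is zero. The second is Stokes' theorem, and
the third holds by type. From deformation theory we use only the
classical Kodaira--Spencer description of the deformations of $X$, and
from K\"ahler geometry only the fact that harmonic forms are closed.

Several ideas are borrowed. The principle that semiregularity reflects
the constancy of a topological class is Bloch's. The closest
antecedents of our computation are Clemens' differentiable calculus
with holomorphic parameters \cite{Cl} and, when $X$ is a curve, the
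identity used by J.~Lee \cite{Le} in Gromov--Witten theory
(Example~\ref{exe curve}). Stokes' theorem also appears in
T.~Nishinou's direct computation of obstructions for immersions of
codimension one \cite{Ni}. Finally, Lemma~\ref{lem homotopy} is an
elementary counterpart of the invariance under nilpotent thickenings
\cite{Go} on which Pridham's proof is based; its proof is the usual
Euler field argument for the Poincar\'e lemma.

\section{Notation}

Manifolds are complex, compact and connected. We write $\Art$ for the
category of local Artinian $\C$-algebras $(B,m_B)$ with $B/m_B=\C$. A
surjection $B\lrg A$ in $\Art$ with kernel $J$ is a \emph{small
extension} if $m_BJ=0$. Thus, in a product having one factor with
coefficients in $J$, the other factors may be reduced modulo $m_B$. We
use this repeatedly.

The sheaf of differentiable $(a,b)$-forms on $X$ is $\shA_X^{a,b}$,
its space of global sections is $A_X^{a,b}$, and $\shA_X$, $A_X$ are
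the sums over all bidegrees. The holomorphic tangent bundle is
$\Theta_X$.

We fix a holomorphic map $f:X\lrg Y$ and put $n=\dim X$. Local
holomorphic coordinates are denoted by $z_1,\dots,z_n$ on $X$ and by
$w_j$ on $Y$, and $f_j=f^*w_j$. An element
$\xi=\sum\xi_i\,\de/\de z_i$ of $A_X^{0,*}(\Theta_X)$ is identified
with the derivation $\beta\mapsto\sum\xi_i\wedge\de\beta/\de z_i$ of
$\shA_X^{0,*}$. Brackets are graded commutators, and
$\debar\xi=[\debar,\xi]$. The cone of $f_*$ is the complex
$$
C^i_{f_*}=A_X^{0,i}(\Theta_X)\oplus A_X^{0,i-1}(f^*\Theta_Y),
\qquad D(l,\nu)=(\debar l,\ f_*l-\debar\nu).
$$

\section{The semiregularity map}

We recall the definition from \cite{Ia3}. For
$\nu=\sum\nu_j\,\de/\de w_j\in A_X^{0,*}(f^*\Theta_Y)$ and
$\omega\in A_Y$, set
$$
\nu\contr\omega=\sum_j\nu_j\wedge
f^*\Bigl(\frac{\de}{\de w_j}\contr\omega\Bigr)\in A_X .
$$
Suppose that $\omega$ is $\debar$-closed of type $(n+1,n-1)$. Then
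$f^*\omega=0$ by type. For $(\eta,v)\in C^1_{f_*}$, we get
$(f_*\eta)\contr\omega=\eta\contr f^*\omega=0$ and
$(\debar v)\contr\omega=\debar(v\contr\omega)=d(v\contr\omega)$, since
$v\contr\omega$ has type $(n,n-1)$. Hence $\int_X\nu\contr\omega=0$
whenever $(l,\nu)\in C^2_{f_*}$ is a coboundary.

Let $\mathcal{H}$ be the space of $\debar$-harmonic $(n+1,n-1)$-forms
for a Hermitian metric on $Y$, which we take to be K\"ahler if $Y$ is.
By Serre duality, its dual is $H^{p+1}(Y,\Omega_Y^{p-1})$, where
$p=\dim Y-n$. The \emph{semiregularity map} is
$$
\sigma:H^2(\cone)\lrg\mathcal{H}^\vee,\qquad
\sigma[(l,\nu)](\omega)=\int_X\nu\contr\omega .
$$

\begin{exe}\label{exe curve}
Let $X$ be a curve, $Y$ a surface and $\omega=g\,dw_1\wedge dw_2$ a
holomorphic $2$-form. Every differentiable map $u:X\lrg Y$ satisfies
$$
u^*\omega=(g\circ u)\,
(\debar u_1\wedge\de u_2-\debar u_2\wedge\de u_1).
$$
This is the expression for $\nu\contr\omega$, with $u$ in place of $f$
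and $\debar u$ in place of $\nu$. Its integral vanishes if $u$ is
homotopic to $f$ (compare \cite{Le}). The next section carries this
observation over to Artin rings and to any dimension.
\end{exe}

\section{Proof of the main Theorem}

A \emph{differentiable deformation} of $f$ over $B\in\Art$ is a
morphism of sheaves of $\C$-algebras
$$
\phi:f^{-1}\shO_Y\lrg\shA_X^{0,0}\otimes B
$$
that reduces to $f^*$ modulo $m_B$. Write $\phi_j=\phi(w_j)=f_j+u_j$,
so that $u_j$ has coefficients in $m_B$. Evaluation at $x\in X$ gives
a local homomorphism $\phi_x:\shO_{Y,f(x)}\lrg B$, which kills a power
of the maximal ideal. Therefore $\phi$ is given by the finite Taylor
sum
\begin{equation}\label{eq taylor}
\phi(g)=\sum_\alpha\frac{u^\alpha}{\alpha!}\,
f^*\Bigl(\frac{\de^\alpha g}{\de w^\alpha}\Bigr).
\end{equation}
Conversely, over a chart, any $u_j\in\shA_X^{0,0}\otimes m_B$ define a
differentiable deformation by this formula.

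Formula (\ref{eq taylor}) extends $\phi$ to a homomorphism on all
differentiable functions $g$. The extension does not depend on the
coordinates: its value at $x$ is obtained by applying $\phi_x$ to the
holomorphic part of the Taylor series of $g$ at $f(x)$.
Differentiating (\ref{eq taylor}) gives the chain rule
$$
d\phi(g)=\sum_j\phi\Bigl(\frac{\de g}{\de w_j}\Bigr)d\phi_j
+\sum_j\phi\Bigl(\frac{\de g}{\de\bar w_j}\Bigr)d\bar f_j .
$$
So, as for an ordinary map, we obtain a pull-back of forms
$$
\phi^*:f^{-1}\shA_Y\lrg\shA_X\otimes B,\qquad
\phi^*(g\,dw_I\wedge d\bar w_K)=\phi(g)\,d\phi_I\wedge d\bar f_K ,
$$
compatible with products, with $d$ and with morphisms in $\Art$.

\begin{lem}\label{lem lift}
Differentiable deformations of $f$ lift along every surjection
$B\lrg A$ in $\Art$. For a small extension with kernel $J$, the
liftings form an affine space over $A_X^{0,0}(f^*\Theta_Y)\otimes J$.
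\end{lem}

\begin{proof}
A surjection is a composition of small extensions, so it is enough to
treat these. Local liftings are obtained by lifting the $u_j$. By
(\ref{eq taylor}), adding $v_j\in\shA_X^{0,0}\otimes J$ to $u_j$ adds
$\sum v_jf^*(\de g/\de w_j)$ to $\phi(g)$. Thus the local liftings
form an affine space over the sections of
$\shA_X^{0,0}(f^*\Theta_Y)\otimes J$, and their average by a partition
of unity on $X$ is a global lifting.
\end{proof}

\begin{lem}\label{lem homotopy}
If $\phi$ is a differentiable deformation of $f$ over $B$ and
$\omega\in A_Y$ is closed, then
$\phi^*\omega-f^*\omega\in d(A_X\otimes m_B)$.
\end{lem}

\begin{proof}
The ring $B$ is a quotient of some
$P=\C[t_1,\dots,t_r]/(t_1,\dots,t_r)^N$. By Lemma~\ref{lem lift}, we
may assume that $B=P$. The Euler derivation $E=\sum t_k\,\de/\de t_k$
acts on $P$ and is invertible on $m_P$. Put
$$
\iota(\tau)=\sum_jE(\phi_j)\,
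\phi^*\Bigl(\frac{\de}{\de w_j}\contr\tau\Bigr),
\qquad\tau\in\shA_Y .
$$
Applying $E$ to (\ref{eq taylor}) gives $E\phi(g)=\iota(dg)$. Hence
$\iota$ is the unique derivation of degree $-1$ along $\phi^*$ that
sends each $dg$ to $E\phi(g)$; in particular, it is globally defined.
Cartan's formula
$$
E\phi^*=d\iota+\iota d
$$
holds because both sides are derivations along $\phi^*$ that commute
with $d$ and agree on functions. It gives
$E(\phi^*\omega-f^*\omega)=d\iota(\omega)$, and so
$\phi^*\omega-f^*\omega=d(E^{-1}\iota(\omega))$.
\end{proof}

Next, we write down the obstruction. We use the classical
Kodaira--Spencer description of the deformations of $X$ over
$A\in\Art$ (see, for instance, \cite[Theorem~3.4]{Ia2} and
\cite[Section~II.7]{Ia1}). Up to isomorphism, they are given by the
sheaves
$$
\shO_{X_A}=\ker\bigl(\debar+\xi_A:
\shA_X^{0,0}\otimes A\lrg\shA_X^{0,1}\otimes A\bigr),
$$
where $\xi_A\in A_X^{0,1}(\Theta_X)\otimes m_A$ satisfies
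$(\debar+\xi_A)^2=\debar\xi_A+\frac12[\xi_A,\xi_A]=0$. The
isomorphisms are induced by the operators $e^s$, with
$s\in A_X^{0,0}(\Theta_X)\otimes m_A$, which act on $\debar+\xi_A$ by
conjugation.

A holomorphic map $X_A\lrg Y$ extending $f$ is a morphism
$f^{-1}\shO_Y\lrg\shO_{X_A}$ lifting $f^*$. So a deformation of $f$
with $Y$ fixed is represented by a pair $(\xi_A,\phi_A)$, where
$\phi_A$ is a differentiable deformation of $f$ and
$$
(\debar+\xi_A)^2=0,\qquad(\debar+\xi_A)\circ\phi_A=0 .
$$

Fix such a pair and a small extension $B\lrg A$ with kernel $J$.
Choose any lifting $\xi\in A_X^{0,1}(\Theta_X)\otimes m_B$ of $\xi_A$
and, by Lemma~\ref{lem lift}, any lifting $\phi$ of $\phi_A$. The
errors in the two equations,
$$
l=(\debar+\xi)^2=\debar\xi+\tfrac12[\xi,\xi],\qquad
\nu=(\debar+\xi)\circ\phi ,
$$
have coefficients in $J$. By the chain rule,
$\nu(g)=\sum\nu_jf^*(\de g/\de w_j)$ for holomorphic $g$, where
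$\nu_j=(\debar+\xi)\phi_j$. Thus $(l,\nu)\in C^2_{f_*}\otimes J$. This
is the Dolbeault form of Horikawa's obstruction.

\begin{prop}\label{prop obstruction}
The pair $(l,\nu)$ is a cocycle. Its class in $H^2(\cone)\otimes J$
does not depend on the choices, and it is zero if and only if the
deformation lifts to $B$.
\end{prop}

\begin{proof}
We have $\debar l=[\debar+\xi,(\debar+\xi)^2]=0$ and
$\debar\nu_j=(\debar+\xi)^2\phi_j=l(f_j)$, that is, $D(l,\nu)=0$. The
other liftings are $(\xi+\eta,\phi-v)$ with
$(\eta,v)\in C^1_{f_*}\otimes J$, and they have errors
$(l,\nu)+D(\eta,v)$. So the class is independent of the lifting, and
it vanishes exactly when some lifting has no error. Finally, an
isomorphism $e^s$ lifts to $B$, and it leaves $(l,\nu)$ unchanged
since $m_BJ=0$.
\end{proof}

The following identity is the key point.

\begin{lem}\label{lem key}
For every form $\omega$ of type $(n+1,n-1)$ on $Y$, we have
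$\phi^*\omega=\nu\contr\omega$.
\end{lem}

\begin{proof}
By the definition of $\nu_j$,
$$
d\phi_j-\nu_j=\sum_{i=1}^n\frac{\de\phi_j}{\de z_i}\,(dz_i-\xi_i).
$$
These are linear combinations of the same $n$ one-forms, so any
product of $n+1$ of them vanishes:
$$
(d\phi_{j_0}-\nu_{j_0})\wedge\dots\wedge(d\phi_{j_n}-\nu_{j_n})=0 .
$$
Expand this product. Since $m_BJ=0$, the terms with two or more
factors $\nu_j$ vanish, and in the terms with one such factor each
$d\phi_j$ may be replaced by $df_j$. Hence
$$
d\phi_{j_0}\wedge\dots\wedge d\phi_{j_n}
=\sum_{k=0}^n(-1)^k\,\nu_{j_k}\wedge df_{j_0}\wedge\dots\wedge
\widehat{df_{j_k}}\wedge\dots\wedge df_{j_n}.
$$
Multiply by $\phi(g)\,d\bar f_K$; on the right hand side, $\phi(g)$
may be replaced by $f^*g$. This gives the claim for
$\omega=g\,dw_{j_0}\wedge\dots\wedge dw_{j_n}\wedge d\bar w_K$, and
locally every $\omega$ is a sum of such forms.
\end{proof}

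\begin{teo}\label{teo main}
Let $f:X\lrg Y$ be a holomorphic map of compact complex manifolds, and
let $(l,\nu)$ be the obstruction cocycle of a deformation of $f$ with
$Y$ fixed, for any small extension. Then $\int_X\nu\contr\omega=0$ for
every closed form $\omega$ of type $(n+1,n-1)$ on $Y$.
\end{teo}

\begin{proof}
By Lemma~\ref{lem key}, $\nu\contr\omega=\phi^*\omega$. Since
$f^*\omega=0$, this form is exact by Lemma~\ref{lem homotopy}. Its
integral vanishes by Stokes' theorem.
\end{proof}

\begin{cor}\label{cor main}
If $Y$ is K\"ahler, then
$\sigma:H^2(\cone)\lrg H^{p+1}(Y,\Omega_Y^{p-1})$ annihilates every
obstruction to the infinitesimal deformations of $f$ with $Y$ fixed.
\end{cor}

\begin{proof}
Harmonic forms on a compact K\"ahler manifold are closed, so
Theorem~\ref{teo main} applies to every $\omega\in\mathcal{H}$.
\end{proof}

This completes the proof. The three remarks below compare it with the
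statements and conventions of \cite{Ia3}.

\begin{oss}
The corollary holds whenever the Fr\"olicher spectral sequence of $Y$
degenerates at $E_1$. This covers the manifolds bimeromorphic to
K\"ahler ones, which are also considered in \cite{Ia3}. Indeed, each
$\omega\in\mathcal{H}$ can then be completed to a closed $2n$-form
$\omega+\omega'$, where the components of $\omega'$ have holomorphic
degree at least $n+2$. The computation of Lemma~\ref{lem key}, with
more factors, gives $\phi^*\omega'=\nu\contr\omega'$, which is zero by
type. So $\nu\contr\omega=\phi^*(\omega+\omega')$ is again exact.
\end{oss}

\begin{oss}
In \cite{Ia3}, the obstruction is written in terms of the graph
$G=(\mathrm{id},f):X\lrg Z=X\times Y$, following
\cite[Sections~4.2 and~5]{Ia2}. We check that it is, up to sign, the
class of Proposition~\ref{prop obstruction}.

For $\mu\in A_Z^{0,*}(\Theta_Z)$, let
$\pi(\mu)\in A_X^{0,*}(f^*\Theta_Y)$ have components
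$G^*(\mu(f_j-w_j))$, so that $L=\ker\pi$ consists of the elements
tangent to the graph. In those papers a deformation is given by
$\xi_A$ and some $c_A\in A_Z^{0,0}(\Theta_Z)\otimes m_A$; its graph is
cut out by the holomorphic functions $h$ on $X_A\times Y$ with
$G^*e^{-c_A}h=0$. For liftings $\xi$ and $c$, define $\mu$ by
$\debar+\mu=e^{-c}(\debar+\xi)e^c$. Then
$\mu\in L^1\otimes m_B+A_Z^{0,1}(\Theta_Z)\otimes J$, and the
obstruction is represented, up to sign, by $(l,\pi(\mu))$.

The gauge action allows us to multiply $e^{c_A}$ on the right by
elements of $\exp(L^0\otimes m_A)$. Every vector field on $Z$ is the
sum of one in $L^0$ and one tangent to the factor $Y$. So, by
induction on the length of $A$, we may take $c_A$, and then $c$,
tangent to $Y$. Put $\phi(g)=G^*e^{-c}g$. The function
$h_j=e^{-c}(\phi_j-w_j)$ vanishes on the graph and reduces to
$f_j-w_j$, whence
$$
(\debar+\xi)\phi_j=G^*e^{-c}(\debar+\xi)(\phi_j-w_j)
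=G^*(\mu(h_j))=\pi(\mu)_j .
$$
Thus, modulo $J$, the functions $\phi_j-w_j$ are holomorphic and cut
out the given deformation, and $\nu=\pi(\mu)$.
\end{oss}

\begin{oss}
The main theorem of \cite{Ia3} is deduced there from a statement on
forms of any bidegree: \emph{if $X$ is K\"ahler and $\omega$ is a
closed $(a,b)$-form on $Y$ with $f^*\omega=0$, then $\nu\contr\omega$
is $\debar$-exact.} Our argument gives this too.

Let $F^k$ be the Hodge filtration of $A_X$. For a quotient $R$ of $B$,
let $F^k_R$ be the image of $F^k\otimes R$ under the algebra
automorphism of $A_X\otimes R$ that fixes $A_X^{0,*}\otimes R$ and
sends $dz_i$ to $\theta_i=dz_i-\xi_i$. Since $d\theta_i\equiv-l(z_i)$
modulo $\theta_1,\dots,\theta_n$, the space $F^k_R$ is stable under
$d$ when $R$ is a quotient of $A$.

Put $k=n-a+1$ and let $\zeta$ be a harmonic $(k,n-b-1)$-form on $X$.
It lifts to a closed form in $F^k_A$, by a standard induction (compare
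\cite{Cl,WX}). Namely, let $R\lrg R/I$ be a small extension of
quotients of $A$, and let $\zeta_R\in F^k_R$ lift a closed form. Then
$d\zeta_R$ lies in $F^k\otimes I$ and has exact coefficients. As $X$
is K\"ahler, $F^k\cap dA_X=dF^k$, so $\zeta_R$ becomes closed after a
correction in $F^k\otimes I$.

Lifting once more, we get $\zeta_B\in F^k_B$ with
$d\zeta_B\in A_X\otimes J$. The computation of Lemma~\ref{lem key},
with $a$ factors, gives $\phi^*\omega-\nu\contr\omega\in F^a_B$, and
Lemma~\ref{lem homotopy} gives $\phi^*\omega=d\beta$ with
$\beta\in A_X\otimes m_B$. Since $F_B^{n+1}=0$ and $m_BJ=0$,
$$
\int_X(\nu\contr\omega)\wedge\zeta=\int_Xd\beta\wedge\zeta_B
=\pm\int_X\beta\wedge d\zeta_B=0 .
$$
Finally, $\debar(\nu\contr\omega)=l\contr f^*\omega=0$, so
$\nu\contr\omega$ is $\debar$-exact by Serre duality.
\end{oss}

\end{document}
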